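# A Short Proof of the Independence-Number Space Bounds for Directed Connectivity Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cheung, Lin, and Tsai (2026) proved that a $k$-node strong connectivity certificate of an $n$-node digraph with independence number $\alpha$ can be found in $p$ passes. Their randomized algorithms use $O(k^{1-1/p}\alpha n^{1+1/p}\log n)$ space on insertion-only streams, with $O(1/\sqrt p)$ in place of $1/p$ on turnstile streams.

We give a short, self-contained proof of this theorem. It treats every $k$ directly, using one consequence of Turán's theorem: among more than $(2k-1)\alpha$ arcs leaving a node, one is bypassed by $k$ paths of length two. The proof also improves the theorem. The insertion-only algorithm becomes deterministic, the turnstile exponent becomes $1/p$, and the certificate has $O(k\alpha n)$ arcs, which is optimal.

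## 1 Introduction

This paper concerns sparse subgraphs that retain the small connectivity values of a digraph given as a stream. Let $G=(V,A)$ be a digraph without loops or parallel arcs; opposite arcs are allowed. Write $\kappa_{st}(G)$ for the largest number of internally node-disjoint $s$–$t$ paths, and $\lambda_{st}(G)$ for the largest number of arc-disjoint ones. A spanning subgraph $H$ is a *$k$-node strong connectivity certificate* of $G$ if

$$\kappa_{st}(H)\ge\min\{k,\kappa_{st}(G)\}\qquad\text{for all } s\ne t.$$

It is a *$k$-arc strong connectivity certificate* if the same holds with $\lambda$ in place of $\kappa$. We call $H$ a *$k$-certificate* if it is both.

Undirected graphs have certificates with $O(kn)$ edges [NI92], and certificates of nearly this size can be found even when the stream contains deletions [GMT15, AS23]. For digraphs, a single reachability query already needs $n^{2-o(1)}$ space with $o(\sqrt{\log n})$ passes [CKP+21]. Much less space suffices for tournaments [BJW22, GK24] and, more generally, for digraphs whose underlying undirected graph has small independence number [CLT25]. Chen, Cheung, Lin, and Tsai extended the latter result from reachability to every threshold $k$. Their main theorem is the following.

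**Theorem 1.1** ([CCLT26, Theorem 1.3]). *Let $p\ge1$ and $k\ge2$. On $n$-node digraphs with independence number at most $\alpha$, a randomized $p$-pass algorithm finds, with probability $1-n^{-\Omega(1)}$, a $k$-certificate with $O(k\alpha n\log n)$ arcs. Its space is*

- *(a) $O(k^{1-1/p}\alpha n^{1+1/p}\log n)$ on insertion-only streams;*
- *(b) $O(k^{1-O(1/\sqrt p)}\alpha n^{1+O(1/\sqrt p)}\log n)$ on turnstile streams.*

### 1.1 Main Results

We prove Theorem 1.1 in a stronger form. All hidden constants below are absolute.

**Theorem 1.2.** *Let $p,k\ge1$. On $n$-node digraphs with independence number at most $\alpha$, a $k$-certificate with at most $(4k-2)\alpha n$ arcs can be found in $p$ passes*

- *(a) deterministically, in space $O\big((k\alpha)^{1-1/p}n^{1+1/p}\big)$, on insertion-only streams;*
- *(b) with probability at least $1-1/n$, in space $O\big(((k+\log n)\alpha)^{1-1/p}n^{1+1/p}\big)$, on turnstile streams.*

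We may assume $k\le n$, since no connectivity value exceeds $n-1$. Both space bounds are $O(k\alpha n(n/k)^{1/p}\log n)$, and $1/p\le1/\sqrt p$. Hence Theorem 1.2 implies Theorem 1.1.

The proof numbers the nodes and discards an arc only if it has detours that survive any $k-1$ node failures *and never go above its larger endpoint*. The second condition is what makes the proof short. It ensures that a detour between two nodes smaller than $x$ does not pass through $x$. When we thin out the arcs at $x$, we may therefore argue as if the discarded arcs among smaller nodes were still in memory, and apply Turán's theorem to $G$ itself.

For $k=1$, the algorithms of [CCLT26, Theorem 1.2] are deterministic in both models and give a sharper sparsity bound. For completeness we recover this as well. It is not used in the proof of Theorem 1.2.

**Theorem 1.3.** *In the same setting, a $1$-certificate of arboricity at most $\alpha+2$ can be found deterministically in $p$ passes. The space is $O(\alpha n^{1+1/p})$ on insertion-only streams and $O(\alpha n^{1+2/\lfloor\sqrt p\rfloor})$ on turnstile streams.*

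### 1.2 Comparison to Previous Works

The only earlier proof of Theorem 1.1 that we know is the original one. It first solves the case $k=1$, using the Gallai–Milgram theorem, chain covers, branchings, and multi-pass selection. It then runs that algorithm on $O(k^2\log n)$ random induced subgraphs, following [GMT15, AS23]. The analysis treats arcs of high and low connectivity separately. It estimates the survival of the first, middle, and last parts of disjoint paths, and takes a union bound over node cuts. A further argument passes from node to arc certificates.

Our proof of Theorem 1.2 needs neither the algorithm for $k=1$ nor the reduction to it. Part (a) uses Menger's theorem and a greedy independent set. Part (b) adds one Chernoff bound and sparse recovery.

Several ingredients come from earlier work.

- Merging blocks of nodes level by level, as in Algorithm 1, is the scheme of [CLT25, CCLT26].
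- Testing an arc against every small set of failures comes from greedy fault-tolerant spanners (see [BP19]). That fault tolerance yields certificates is also known [CC20, Par22].
- Fault-tolerant subgraphs of digraphs with bounded independence number were studied offline in [LLM+20]. Degree bounds such as Lemma 2.4 are standard for these digraphs.
- Algorithm 2 processes growing prefixes of a random order and filters out what is already settled, in the manner of [LMSV11, ACG+15]. Growing samples of pivots are used for digraph problems in [JLS19, GJ26].

What we add is the order-restricted pruning of Lemma 4.1, and the use of paths of length two to bound the arcs that survive filtering. We do not revisit the other results of [CCLT26], such as its streaming lower bounds and distributed protocols.

## 2 Notation and Preliminaries

We identify $V$ with $[n]=\{1,\dots,n\}$, where $n\ge2$, and a spanning subgraph with its arc set. Throughout, $G$ has independence number at most $\alpha$, and the algorithm knows $n,k,\alpha,p$.

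An *insertion-only* stream lists the arcs of $G$. A *turnstile* stream inserts and deletes arcs, and $A$ is the set that remains at the end. The stream does not depend on the algorithm's random bits. Space is counted in words of $O(\log n)$ bits, and running time is not restricted.

We use the Chernoff bound for sampling without replacement, and a standard sparse recovery method (see, e.g., [EG11]).

**Proposition 2.1** (see [Hoe63, Theorems 1 and 4]). *Let $X$ be the size of the intersection of a fixed subset of $[n]$ with a uniformly random $t$-element subset. Then $\Pr[X\le\mathbb E X/2]\le e^{-\mathbb E X/8}$.*

**Proposition 2.2.** *Let $W$ be the set of arcs of $G$ that pass a test fixed before the pass. Using one turnstile pass and $O(s)$ words besides the space for the test, we can deterministically either find $W$ or correctly report that $|W|>s$.*

*Proof.* Take a prime $q\in(n^2,2n^2]$ and regard the ordered pairs of nodes as distinct nonzero elements of $\mathbb F_q$. Ignoring updates that fail the test, maintain $\sum_{e\in W}e^j$ for $0\le j\le s$. The sum for $j=0$ gives $|W|$. If $|W|\le s$, Newton's identities give the polynomial $\prod_{e\in W}(X-e)$, and its roots give $W$. ∎

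### 2.1 Graph Theory

**Theorem 2.3** (Menger [Men27]). *For $s\ne t$, the value $\lambda_{st}$ is the least size of a set of arcs meeting every $s$–$t$ path. The value $\kappa_{st}$ is the least size of such a set when it may also contain nodes other than $s$ and $t$.*

The next lemma is a form of Turán's theorem. It is the only way the independence number enters the proof of Theorem 1.2.

**Lemma 2.4.** *Let $S\subseteq V$ and let $d\ge1$ be an integer. If all in-degrees of $G[S]$ are less than $d$, or all out-degrees are, then $|S|\le(2d-1)\alpha$.*

*Proof.* Every nonempty $S'\subseteq S$ spans at most $(d-1)|S'|$ arcs, so it has a node adjacent to at most $2d-2$ others in $S'$. Starting from $S$, repeatedly choose such a node and delete it together with its neighbours. Each step deletes at most $2d-1$ nodes. The chosen nodes are independent, so there are at most $\alpha$ steps. ∎

## 3 A Criterion for Node and Arc Certificates

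Fix $k$. The following definition says when an arc need not be stored.

**Definition 3.1.** An arc set $H$ *implies* a pair $(u,v)$ of distinct nodes if, for every $F\subseteq V\setminus\{u,v\}$ with $|F|<k$, it contains a $u$–$v$ path that avoids $F$ and has no node larger than $\max\{u,v\}$.

In particular, every arc set implies its own arcs.

**Observation 3.2.**

- *(a) If $H$ implies every arc of $H'$, and $H'$ implies $(u,v)$, then $H$ implies $(u,v)$.*
- *(b) If $H$ implies both $(u,z)$ and $(z,v)$ for $k$ different nodes $z<\max\{u,v\}$, then $H$ implies $(u,v)$.*

*Proof.* For (a), fix $F$ and take the $u$–$v$ path that $H'$ provides. The endpoints of each of its arcs lie outside $F$ and are at most $\max\{u,v\}$. Replace each arc by the path that $H$ provides for the same $F$. The resulting walk contains the required path.

For (b), every $F$ misses one of the nodes $z$. Thus the $2k$ pairs $(u,z),(z,v)$ together imply $(u,v)$, and (a) applies. ∎

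**Lemma 3.3.** *If $H\subseteq A$ implies every arc of $G$, then $H$ is a $k$-certificate of $G$.*

*Proof.* Let $Z$ be a set of fewer than $k$ nodes and arcs, and let $(u,v)$ be an arc of $G\setminus Z$. Every arc of $Z$ other than $(v,u)$ has an endpoint outside $\{u,v\}$. Let $F$ consist of one such endpoint for each of these arcs, together with the nodes of $Z$. Then $H$ has a $u$–$v$ path avoiding $F$. No $u$–$v$ path uses $(v,u)$, so this path lies in $H\setminus Z$. Hence $H\setminus Z$ and $G\setminus Z$ have the same reachability relation.

It follows that every $s$–$t$ cut of $H$ of size less than $k$, of either kind in Theorem 2.3, is also an $s$–$t$ cut of $G$. By that theorem, $\kappa_{st}(H)<k$ forces $\kappa_{st}(G)\le\kappa_{st}(H)$, and likewise for $\lambda$. ∎

## 4 Streaming Algorithms for Certificates

### 4.1 Certificates for Every $k$

To *prune* $H$, repeatedly delete an arc $e$ that is implied by $H\setminus\{e\}$, until no such arc remains. By Observation 3.2(a), pruning does not change the set of implied pairs. Implication can be tested in $O(n)$ extra words by trying every $F$.

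**Lemma 4.1** (Pruning). *Suppose that $H\subseteq A$ is pruned and implies every arc of $G[B]$, where $B\subseteq V$. Then for each $x\in V$, at most $(4k-2)\alpha$ arcs of $H$ join $x$ to smaller nodes of $B$.*

*Proof.* Let $S=\{y\in B: y<x,\ (x,y)\in H\}$. Suppose that some $y\in S$ has $k$ in-neighbours $z_1,\dots,z_k$ in $G[S]$, and put $H'=H\setminus\{(x,y)\}$.

The set $H'$ contains each arc $(x,z_j)$. It also implies each $(z_j,y)$, because $H$ does so through paths whose nodes are all smaller than $x$. By Observation 3.2(b), $H'$ implies $(x,y)$. This is impossible, since $H$ is pruned.

Lemma 2.4 now gives $|S|\le(2k-1)\alpha$. Reversing all arcs gives the same bound for the arcs entering $x$. ∎

Take $B=V$ and count each arc at its larger endpoint. Together with Lemma 3.3, this gives the following.

**Corollary 4.2.** *A pruned set $H\subseteq A$ that implies every arc of $G$ is a $k$-certificate with at most $(4k-2)\alpha n$ arcs.*

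It remains to find such a set from the stream. Both algorithms have an integer parameter $K\ge k\alpha$ and use $O(K^{1-1/p}n^{1+1/p})$ space. If $K\ge n$, this is enough to store $G$ in one pass and prune it. So assume $K<n$, and set

$$b=\big\lceil (n/K)^{1/p}\big\rceil,\qquad t_i=\min\{n,Kb^i\}\quad(0\le i\le p).$$

Then $t_p=n$ and $b\le2(n/K)^{1/p}$, so it suffices to bound the space by $O(Kbn)$.

#### 4.1.1 Insertion-Only Model

Let $K=k\alpha$. Cut $[n]$ into consecutive intervals of length $t_i$, the last possibly shorter, and call them the *$i$-blocks*. Each $i$-block is a union of at most $b$ of the $(i-1)$-blocks, and $V$ is the only $p$-block.

> **Algorithm 1.** Start with $H=\emptyset$. In pass $i=1,\dots,p$, whenever an arc arrives with both endpoints in one $i$-block, add it to $H$ and prune $H$. Return $H$.

*Proof of Theorem 1.2(a).* After pass $i$, the set $H$ implies every arc of $G$ inside an $i$-block, and it continues to do so afterwards. Corollary 4.2 therefore applies to the output.

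Consider $H$ after any pruning in pass $i$. Each of its arcs lies inside an $i$-block, so the neighbours of a node $x$ lie in at most $b$ of the $(i-1)$-blocks. For each such block $B$, at most $4K$ arcs join $x$ to smaller nodes of $B$. This follows from Lemma 4.1 if $i\ge2$, and from $|B|\le K$ if $i=1$. Hence the algorithm never holds more than $4Kbn+1$ arcs. ∎

#### 4.1.2 Turnstile Model

When arcs can be deleted, we prune only between passes. A random node order keeps the number of arcs collected in each pass small. Let $L=k+\lceil\ln n\rceil$ and $K=L\alpha$.

> **Algorithm 2.** Renumber the nodes by a uniformly random permutation, and start with $H=\emptyset$. For $i=1,\dots,p$:
>
> 1. Let $W_i$ be the set of arcs of $G$ that have an endpoint in $[t_i]$ and are not implied by $H$.
> 2. Find $W_i$ in one pass by Proposition 2.2 with $s=132Kbn$. Abort if $|W_i|>s$.
> 3. Add $W_i$ to $H$ and prune $H$.
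>
> Return $H$.

*Proof of Theorem 1.2(b).* After iteration $i$, the set $H$ implies every arc of $G$ with an endpoint in $[t_i]$. So Corollary 4.2 applies to the output unless the algorithm aborts. Also, every arc of $H$ has its smaller endpoint in $[t_i]$, so Lemma 4.1 with $B=[t_i]$ gives $|H|\le4Kn$. The permutation takes $n$ words, and the total space is $O(Kbn)$.

It remains to bound the probability of aborting. Call $z$ a *midpoint* of an arc $(u,v)$ if $(u,z),(z,v)\in A$. Let $t\in[n]$. If an arc has at least $32Ln/t$ midpoints, then on average at least $32L$ of them receive numbers in $[t]$. By Proposition 2.1, fewer than $k$ do so with probability at most $e^{-4L}\le n^{-4}$. By a union bound, the following holds with probability at least $1-1/n$:

$$\text{for all } t\in[n],\text{ every arc with at least } 32Ln/t \text{ midpoints has at least } k \text{ midpoints in } [t].\tag{1}$$

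We show that under (1) the algorithm never aborts. First, $|W_1|\le2t_1n\le2Kbn$. Now let $i\ge2$, and put $t=t_{i-1}$ and $d=\lceil32Ln/t\rceil\le33Ln/t$.

At the start of iteration $i$, the set $H$ implies every arc of $G$ with an endpoint in $[t]$. An arc of $W_i$ therefore has both endpoints larger than $t$. By Observation 3.2(b) it has fewer than $k$ midpoints in $[t]$, and so by (1) it has fewer than $d$ midpoints in all.

Fix a node $x$ and let $S=\{y:(x,y)\in W_i\}$. Every in-neighbour of $y$ in $G[S]$ is a midpoint of $(x,y)$, so Lemma 2.4 gives $|S|\le2d\alpha$. By symmetry, at most $2d\alpha$ arcs of $W_i$ enter $x$. Every arc of $W_i$ meets one of the first $t_i\le bt$ nodes, so

$$|W_i|\le bt\cdot4d\alpha\le132\,L\alpha\,bn=s.\qquad∎$$

This completes the proof of Theorem 1.2, and hence of Theorem 1.1.

**Remark 4.3** (The size is optimal). Let $c=\lceil k/2\rceil$. Take $m\ge2$ layers, each a disjoint union of $\alpha$ tournaments on $c$ nodes, and add all arcs from each layer to all later layers. This digraph has $n=mc\alpha$ nodes and independence number $\alpha$. If $(x,y)$ joins consecutive layers, every $x$–$y$ path stays within the tournaments of $x$ and $y$, so $\kappa_{xy}\le2c-1\le k$. Deleting $(x,y)$ lowers $\kappa_{xy}$. Every $k$-certificate thus contains all $(m-1)c^2\alpha^2\ge k\alpha n/4$ such arcs.

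### 4.2 Deterministic Algorithms for $k=1$

The path searches and the final sparsification in this subsection are those of [CCLT26, Section 4.1], where the search method is attributed to Munro and Paterson [MP80]. We use the Gallai–Milgram theorem [GM60]: the nodes of a digraph with independence number at most $\alpha$ can be partitioned into at most $\alpha$ directed paths.

*Proof of Theorem 1.3.* On insertion-only streams, Theorem 1.2(a) gives a $1$-certificate within the stated space.

*Turnstile streams.* Let $r=\lfloor\sqrt p\rfloor$, and take the blocks of Algorithm 1 with $k=1$ and with $r$ in place of $p$. We replace pass $i$ of that algorithm by $r$ passes, during which $H$ stays fixed.

Consider a node $x$ and an $(i-1)$-block $B$ inside the $i$-block of $x$. The pairs implied by $H$ form a digraph on $B_x=\{y\in B:y<x\}$. Its independence number is at most $\alpha$, since it contains $G[B_x]$ if $i\ge2$ and has at most $\alpha$ nodes if $i=1$. Take its lexicographically first partition into at most $\alpha$ paths. We do not store this partition, but recompute it when needed by exhaustive search in $O(n)$ words.

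On each path $P$, we seek the first node $y$ with $(x,y)\in A$ and the last node $y'$ with $(y',x)\in A$, if they exist. These arcs and $P$ together imply every arc of $G$ between $x$ and $P$. To find $y$, split $P$ into $\lceil n^{1/r}\rceil$ nearly equal subpaths, and count in one pass the arcs from $x$ into each. Then recurse on the first subpath with a nonzero count. This takes $r$ passes, and $y'$ is found symmetrically. The at most $2\alpha bn$ searches run in parallel in $O(\alpha n^{1+2/r})$ space.

Add the arcs found to $H$ and prune. By Observation 3.2(a), $H$ now implies every arc of $G$ inside an $i$-block, and Lemma 4.1 gives $|H|\le2\alpha n$. After $r^2\le p$ passes, $H$ is a $1$-certificate.

*Arboricity.* In either model, we finish offline. Within each strongly connected component of $H$, keep only a spanning out-tree and a spanning in-tree with a common root. These arcs form two forests. Then delete arcs between components for as long as reachability is preserved.

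Suppose that a node $x$ still has more than $\alpha$ arcs leaving its component. Two of their heads are joined by an arc $(z,y)$ of $G$, so $H$ has a $z$–$y$ path. This path avoids $x$, because $z$ cannot reach $x$. Hence $(x,y)$ could have been deleted, a contradiction.

The arcs between components therefore split into $\alpha$ acyclic digraphs with out-degrees at most one, and each of these is a forest. ∎

## References

- [ACG+15] K. J. Ahn, G. Cormode, S. Guha, A. McGregor, A. Wirth. Correlation clustering in data streams. ICML 2015.
- [AS23] S. Assadi, V. Shah. Tight bounds for vertex connectivity in dynamic streams. SOSA 2023.
- [BJW22] A. Baweja, J. Jia, D. P. Woodruff. An efficient semi-streaming PTAS for tournament feedback arc set with few passes. ITCS 2022.
- [BP19] G. Bodwin, S. Patel. A trivial yet optimal solution to vertex fault tolerant spanners. PODC 2019.
- [CC20] D. Chakraborty, K. Choudhary. New extremal bounds for reachability and strong-connectivity preservers under failures. arXiv:2004.12890, 2020.
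- [CCLT26] H.-L. Chen, T.-M. Cheung, P.-T. Lin, M.-T. Tsai. Independence-number parameterized space complexity for directed connectivity certificate. arXiv:2602.12668, 2026.
- [CKP+21] L. Chen, G. Kol, D. Paramonov, R. R. Saxena, Z. Song, H. Yu. Almost optimal super-constant-pass streaming lower bounds for reachability. STOC 2021.
- [CLT25] H.-L. Chen, P.-T. Lin, M.-T. Tsai. Parameterized streaming algorithms for topological sorting. WADS 2025.
- [EG11] D. Eppstein, M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. IEEE Trans. Knowl. Data Eng. 23, 2011.
- [GJ26] P. Ghosh, A. Janfaza. Square-root pass semi-streaming algorithms for digraph problems. arXiv:2611.03594, 2026.
- [GK24] P. Ghosh, S. Kuchlous. New algorithms and lower bounds for streaming tournaments. ESA 2024.
- [GM60] T. Gallai, A. N. Milgram. Verallgemeinerung eines graphentheoretischen Satzes von Rédei. Acta Sci. Math. 21, 1960.
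- [GMT15] S. Guha, A. McGregor, D. Tench. Vertex and hyperedge connectivity in dynamic graph streams. PODS 2015.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58, 1963.
- [JLS19] A. Jambulapati, Y. P. Liu, A. Sidford. Parallel reachability in almost linear work and square root depth. FOCS 2019.
- [LLM+20] W. Lochet, D. Lokshtanov, P. Misra, S. Saurabh, R. Sharma, M. Zehavi. Fault tolerant subgraphs with applications in kernelization. ITCS 2020.
- [LMSV11] S. Lattanzi, B. Moseley, S. Suri, S. Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. SPAA 2011.
- [Men27] K. Menger. Zur allgemeinen Kurventheorie. Fund. Math. 10, 1927.
- [MP80] J. I. Munro, M. S. Paterson. Selection and sorting with limited storage. Theoret. Comput. Sci. 12, 1980.
- [NI92] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. Algorithmica 7, 1992.
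- [Par22] M. Parter. Õptimal vertex fault-tolerant spanners in Õptimal time: sequential, distributed and parallel. arXiv:2209.02990, 2022.
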